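\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\def\L{\mathcal{L}}
\def\O{\mathcal{O}}
\def\B{\mathcal{B}}
\def\m{\mathfrak{m}}
\def\k{\mathbf{k}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\e{\varepsilon}
\def\pe{\preccurlyeq}
\def\se{\succcurlyeq}
\def\res{\operatorname{res}}
\def\SF{\operatorname{SF}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Model companion of real exponential fields with an automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03C10, 03C64; Secondary 12H10, 12J10}

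\begin{abstract}
Let $T$ be the theory of $\R_{\exp}$ or of $\R_{\mathrm{an},\exp}$. By a theorem of Kikyo and Shelah, the theory of models of $T$ with an automorphism has no model companion. We equip models of $T$ with a $T$-convex valuation, an infinitesimal constant, and an automorphism subject to three growth conditions modelled on the shift $f(x)\mapsto f(x+1)$. We prove that the resulting theory has a model completion, which is complete, eliminates quantifiers and is distal. For $\R_{\exp}$ it is decidable if and only if $T$ is. These results follow from an Ax--Kochen--Ershov theorem for valued exponential difference fields.
\end{abstract}

\maketitle

\section{Introduction}
The theory of fields with an automorphism has a model companion \cite{CH}, but this does not survive the addition of an ordering. Kikyo and Shelah \cite{KS} proved that if $T$ has the strict order property, then the theory $T_\sigma$ of models of $T$ with an automorphism has no model companion. Laskowski and Pal \cite{LP} proposed to keep the ordering and restrict the automorphism, and so to look for model complete extensions of $T_\sigma$. They did this for dense linear orders and for large classes of ordered abelian groups. For real closed fields they showed that asking $\sigma$ to be eventually increasing is not enough, and they left open whether some other restriction works \cite[Problem 5.4]{LP}.

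The model theory of valued difference fields is by now well developed \cite{Sc, BMS, Pal, DO}, also in the presence of restricted analytic functions \cite{Ri}. For ordered abelian groups with an unrestricted automorphism there is an amalgamation theorem \cite{DM}. More is known about derivations. Fornasiero and Kaplan \cite{FK} found a model completion for o-minimal fields with a compatible derivation. Kaplan and Pynn-Coates \cite{KP} added a valuation, for power bounded theories and monotone derivations, and Pynn-Coates \cite{PC} treated pre-$H$-fields with gap $0$.

None of this work covers an automorphism together with a total exponential function, and the usual methods meet three obstacles there. A nontrivially valued exponential field is never spherically complete \cite{KKS}. Its value group is a quotient of its additive group, so the two cannot be analysed separately. Finally, a nontrivial automorphism is never an isometry, because $\sigma-1$ is unbounded and $\sigma(e^x)/e^x=e^{\sigma x-x}$. It may move some elements infinitesimally, but it must move others very far.

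In this paper we carry out the programme of Laskowski and Pal for valued exponential fields. We define \emph{shift fields} by three growth conditions, and we prove that their theory has a complete and distal model completion (Theorem~\ref{main}). In particular, some elementary extension of $\R_{\exp}$ has a nontrivial automorphism with which it is NIP and, if Schanuel's conjecture holds, decidable. To our knowledge, no such automorphism was known. More generally, the residue field of a shift field carries a derivation, and the theory of a henselian shift field is determined by the theory of this differential field (Theorem~\ref{ake}). Our language names the valuation ring and one infinitesimal. The valuation ring cannot be dropped (Remark~\ref{need}), so we do not claim model completeness in the pure language of $T_\sigma$.

Section 2 contains the definitions and the main statements. The passage from $\sigma$ to a derivation of the residue field comes from Scanlon \cite{Sc}, and our first two axioms are difference analogues of those in \cite{PC}, which is the closest earlier work. As in \cite{DMM}, we work with subfields that are closed under $\log$ but not under $\exp$. Section 3 studies linear difference operators, and adapts to them the Equalizer Theorem of Aschenbrenner, van den Dries and van der Hoeven \cite[Chapter 6]{ADH}.

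The heart of the paper is Sections 4 and 5. In Section 4 we handle immediate extensions by replacing a chain of balls with a chain of lattices of jets. In Section 5 we handle new values by playing two expansions of an element against each other: one by iterated logarithms, familiar from transseries \cite{Sch}, and one by iterated logarithmic derivatives, as in \cite[Section 16.1]{ADH}. Section 6 assembles the proofs and poses a problem. The construction of henselian shift fields is in the appendix.

\section{Exponential Field with Shift Automorphism}
Fix a polynomially bounded o-minimal expansion $\widetilde\R$ of the real field in which $\exp|_{[0,1]}$ is $0$-definable, and let $\Lambda$ be its field of exponents. Let $T_0$ be its theory in the language $\L_0$ consisting of $<$ and all $0$-definable functions. Let $T$ be the theory of $(\widetilde\R,\exp)$ in $\L=\L_0\cup\{\exp,\log\}$. By \cite[Theorem B]{DS}, which extends \cite{DMM}, $T$ is o-minimal and exponentially bounded, eliminates quantifiers, and has a universal axiomatization. The structures $\R_{\exp}$ and $\R_{\mathrm{an},\exp}$ are both of this form, up to definitions. We write $\P$ for the prime model of $T$. We write $F\gen{x}$ for the $\L_0$-structure, and $F\gen{x}_\L$ for the $\L$-structure, generated by $F$ and $x$.

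A convex subring $\O$ of a model of $T$ is \emph{$T$-convex} if it is closed under the continuous $0$-definable unary functions. Let $T^\O$ be the theory of models of $T$ with a proper $T$-convex subring, and define $T_0^\O$ likewise. By \cite{DL}, both theories eliminate quantifiers and are weakly o-minimal. Moreover, the residue field of a model of $T^\O$ is a model of $T$ and has a \emph{lift}, that is, an $\L$-substructure inside $\O$ that maps isomorphically onto it. A lift, together with elements of $\O$ from an extension whose residues are independent over it, generates an $\L$-structure inside $\O$.

We write $\m$ for the maximal ideal, $v$ for the valuation, and $\k_F$ and $\Gamma_F$ for the residue field and value group of $F$. The notations $a\pe b$, $a\prec b$, $a\asymp b$ and $a\sim b$ mean $va\ge vb$, $va>vb$, $va=vb$ and $a-b\prec b$. A \emph{ball} is a set $a+h\O$ with $h\ne0$. In a value group, $O(\gamma)$ denotes an element bounded by an integer multiple of $|\gamma|$, and $o(\gamma)$ an element bounded by every $|\gamma|/n$. Unless we say otherwise, types and definability refer to $T_0^\O$, and definable functions to $T_0$. We use the following results of \cite{DL, D, DS, Ty}; see also \cite{Ka}.

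\begin{fact}\label{fact}
Let $F$ be an $\L_0$-substructure of a model of $T_0^\O$, and let $x\notin F$.
\begin{enumerate}
\item If $vx\notin\Gamma_F$, then $F\gen x$ has residue field $\k_F$ and value group $\Gamma_F\oplus\Lambda vx$. The type of $x$ over $F$ is determined by the sign of $x$ and the cut of $vx$. Each element of $F\gen x\setminus F$ has the form $a+b$ with $a\in F$ and $vb\notin\Gamma_F$.
\item If $x$ lies in every member of a chain of balls of $F$ with no common point in $F$, then $F\gen x$ is immediate over $F$, and this condition determines the type of $x$ over $F$.
\item If $x\in\O$ and $\res x\notin\k_F$, then $F\gen x$ has value group $\Gamma_F$ and residue field $\k_F\gen{\res x}$, and the cut of $\res x$ determines the type of $x$ over $F$. Apart from the claim about the value group, this also holds for $T$ and $\L$.
\end{enumerate}
\end{fact}

\begin{defn}
A \emph{log-field} is an $\L_0$-substructure $F$ of a model of $T^\O$ such that $\log F^{>0}\subseteq F$ and $\exp\O_F\subseteq F$. An \emph{embedding} of a log-field is an $\L_0^\O$-embedding into a model of $T^\O$ that commutes with $\log$.
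\end{defn}

\begin{rmk}\label{logs}
Let $E$ be a log-field, and $F\supseteq E$ an $\L_0$-substructure with $\k_F=\k_E$. Since $\exp$ is $\L_0$-definable near $0$, the field $F$ is closed under $\exp$ on $\O_F$ and under $\log$ on positive units. Every $\L_0^\O$-embedding of $F$ that extends an embedding of $E$ respects these two operations. Suppose also that $\Gamma_F$ is spanned over $\Gamma_E$ by values of elements $w$ with $\log w\in F$. Then $F$ is a log-field, and such a map is an embedding as soon as it respects these $\log w$. This applies in particular when $F$ is immediate over $E$.
\end{rmk}

\begin{lem}\label{closure}
The $\L$-structure generated by a log-field $F$ has residue field $\k_F$, and each embedding $\iota$ of $F$ extends uniquely to an $\L^\O$-embedding of it.
\end{lem}
\begin{proof}
Let $a\in F$ with $\exp a\notin F$. If $\exp a\asymp f\in F^{>0}$, then $a-\log f\in\O_F$, and so $\exp a\in F$. Hence $v(\exp a)\notin\Gamma_F$. Its cut is determined by the rule that $\exp a\succ f$ if and only if $a-\log f>\O$. By Fact~\ref{fact}(1) and Remark~\ref{logs}, $F\gen{\exp a}$ is a log-field with residue field $\k_F$, and $\iota$ extends to it by $\exp a\mapsto\exp\iota a$. Now iterate.
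\end{proof}

\begin{defn}
A \emph{pre-shift field} is a log-field $F$ with an automorphism $\sigma$ and a positive element $\e\in\m_F$ such that the operator $\delta=\e^{-1}(\sigma-1)$ satisfies, for all $x\in F$:
\begin{itemize}
\item[(S1)] if $x\in\O$, then $\delta x\in\O$;
\item[(S2)] if $x>\O$, then $\delta x>1$;
\item[(S3)] if $x>\O$, then $\sigma^m x<\exp x$ for every $m\ge1$.
\end{itemize}
It is a \emph{shift field} if $F\models T$. The theory of shift fields is a universal theory in $\L\cup\{\O,\sigma,\sigma^{-1},\e\}$, which we denote by $\SF$.
\end{defn}

\begin{exa}\label{hardy}
Let $H\models T$ be the field of germs at $+\infty$ of functions definable in $(\widetilde\R,\exp)$, and put $\sigma f(x)=f(x+1)$ and $D=\sigma-1$. If $f>\R$, then $Df>0$. Also $\sigma^mf<\exp f$, since otherwise $f$ would not be exponentially bounded. Let $\ell_n$ be the germ of the $n$-th iterated logarithm. In an elementary extension $(H^*,\R^*,\sigma)$, choose $s>\R^*$ below every $\ell_n$. Put
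$$\O=\{y:|y|<\ell_n\text{ for all }n\},\qquad \e=Ds.$$
Then $\O$ is $T$-convex. Since $D$ is positive above $\R^*$, we have $\e>-D(1/\ell_{n+1})>0$, and $|Dy|<D\ell_n$ for $y\in\O$. The quotient $-D\ell_n/D(1/\ell_{n+1})$ is asymptotic to $\ell_n\ell_{n+1}^2$, which is less than $\ell_{n-1}$. This gives (S1), and $\e<D\ell_1$ gives $\e\in\m$. If $y>\O$, then $y-s>\R^*$, which gives (S2). Thus $H^*$ is a shift field.
\end{exa}

In a pre-shift field, put $\theta(x)=\delta(\log|x|)$ for $x\neq0$, so that
$$\sigma x=x\exp(\e\theta(x)),\qquad \theta(xy)=\theta(x)+\theta(y).$$
Let $\Delta$ be the convex subgroup of the value group generated by $v\e$.

\begin{lem}\label{basic}
The following hold in a pre-shift field.
\begin{enumerate}
\item $\sigma\O=\O$ and $\delta\m\subseteq\m$.
\item Let $x\succ1$. Then $x\pe\sigma x\prec\delta x$, and $\delta x$ has the sign of $x$. For all $y$, we have $y\prec x\Leftrightarrow\delta y\prec\delta x$ and $y\pe x\Leftrightarrow\delta y\pe\delta x$.
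\item Let $r>0$ be rational. If $a>\O$ and $m\in\Z$, then $\sigma^ma\prec\exp(ra)$ and $\delta a\prec\exp(ra)$. If $x\succ1$, then $1\prec\theta(x)\prec|x|^r$. If $vx\in\Delta$, then $\sigma x\sim x$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\sigma\O=\O$ because $\sigma$ is an automorphism of the valued field. The identity $\delta(\eta^2)=(\eta+\sigma\eta)\delta\eta$ gives $\delta\m\subseteq\m$. With (S2), it also gives $\delta x>\sqrt x$ for $x>\O$. Hence $\theta(x)>\O$ for such $x$, and $\delta x/\sigma x=(1-\exp(-\e\theta(x)))/\e\succ1$. Now $\delta(cx)=\delta(c)\sigma x+c\,\delta x$ is $\pe\delta x$ for $c\in\O$ and $\prec\delta x$ for $c\in\m$. This proves the forward implications in (2), and the converses follow on exchanging $x$ and $y$.

For (3), apply (S3) to $ra/2$ to bound $\sigma^ma$. From $\delta(1/a)\in\m$ we get $\delta a\prec a\,\sigma a$, which bounds $\delta a$. Taking $a=\log|x|$ bounds $\theta(x)$. If $vx\in\Delta$, then $\log|x|\pe\log\e$, so $\theta(x)\pe\theta(\e)\prec1/\e$.
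\end{proof}

Thus $\sigma$ is trivial on the residue field, and $\delta$ induces a derivation $\partial$ there. In a shift field, the mean value theorem applied to $g(\sigma\bar a)-g(\bar a)$ shows that $\partial$ obeys the chain rule for every $0$-definable $C^1$ function $g$ of $T$. In the terminology of \cite{FK}, $(\k,\partial)$ is a \emph{$T$-differential field}. By \cite{FK}, the theory of $T$-differential fields has a model completion $T^\partial_G$, and this eliminates quantifiers. In its models the constants are dense, and every nonzero linear differential operator is surjective. A differential field with the latter property is called \emph{linearly surjective}.

We can now state the main results. Henselianity is a first-order axiom scheme, given in Definition~\ref{hensel}.

\begin{thm}\label{ake}
Two henselian shift fields are elementarily equivalent if and only if their residue $T$-differential fields are. An extension of henselian shift fields is elementary if and only if the residue extension is. The residue fields that occur are exactly the linearly surjective $T$-differential fields.
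\end{thm}

\begin{thm}\label{main}
Let $\SF^*$ be the theory of henselian shift fields whose residue field is a model of $T^\partial_G$. Then $\SF^*$ eliminates quantifiers and is the model completion of $\SF$. Moreover, $\SF^*$ is complete and distal, and hence NIP. In the case of $\R_{\exp}$, it is decidable if and only if $T$ is.
\end{thm}

Both theorems rest on an embedding theorem, whose steps have the following form.

\begin{rmk}\label{step}
Let $K$ and $K'$ be shift fields, and let $F\subseteq K$ be a log-field with $\e\in F$ and $\sigma F\subseteq F$. A \emph{$\sigma$-embedding} of $F$ is an embedding into $K'$ that respects $\sigma$ and $\e$. It extends to $F\gen{\emptyset}_\L$ by Lemma~\ref{closure}, and the extension commutes with $\sigma$ by uniqueness. It then extends to $\bigcup_m\sigma^{-m}F\gen\emptyset_\L$. This is the shift subfield generated by $F$, and its residue field is $\k_F$.
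\end{rmk}

\section{Linear Difference Operators}
Throughout this section, $E$ is a pre-shift field. We consider the ring $E[\sigma]=E[\delta]$ of linear difference operators, in which $\delta a=\sigma(a)\delta+\delta(a)$. For an operator $A$ and $h\in E$, we write $Ah$ for the product in this ring and $A(h)$ for the value at $h$. For $A=\sum b_j\delta^j$, put $vA=\min_jvb_j$, and extend $\pe$, $\prec$ and $\asymp$ to operators accordingly. The operators $\pe1$ form the ring $\O[\delta]$, which reduces to $\k[\partial]$ modulo $\m$. By induction on the order, $\O[\delta]=\bigoplus_j\delta^j\O$ and $\m[\delta]=\bigoplus_j\delta^j\m$.

\begin{lem}\label{conj}
If $1\pe t\pe1/\e$ and $\theta(u)\pe t$, then $u^{-1}\delta^ju=\sum_{i\le j}p_{ji}\delta^i$ with $p_{jj}\asymp1$ and $p_{ji}\pe t^{j-i}$.
\end{lem}
\begin{proof}
By Lemma~\ref{basic}, $\sigma t\sim t$ and $\theta(t)\pe t$. So $a\pe t^{-j}$ implies $\delta(a)\pe t^{1-j}$. Hence $R=\bigoplus_j\O t^{-j}\delta^j$ is closed under left multiplication by $t^{-1}\delta$. Comparing leading coefficients, we see that $R$ is the ring generated by $\O$ and $t^{-1}\delta$. Since $\e\theta(u)\in\O$, we have $\sigma u\asymp u$ and $\delta(u)/u\asymp\theta(u)$. Therefore
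$$u^{-1}(t^{-1}\delta)u=(\sigma u/u)\,t^{-1}\delta+\delta(u)/(ut)\in R.$$
So $u^{-1}Ru\subseteq R$, and $u^{-1}\delta^ju\in t^jR$. Finally, $p_{jj}=\sigma^j(u)/u$.
\end{proof}

For nonzero $\gamma=vu\in\Delta$, put $t(\gamma)=|\theta(u)|$. By Lemma~\ref{basic}, this is well defined up to $\asymp$ and satisfies $1\prec t(\gamma)\prec1/\e$ and $v(t(\gamma))=o(\gamma)$. Also $\theta(u')\pe t(\gamma)$ whenever $vu'=O(\gamma)$.

\begin{lem}\label{gauss}
Let $A=\sum_{i\le n}a_i\sigma^i$ be nonzero, and let $h,u\ne0$.
\begin{enumerate}
\item $\e^n\max_i|a_i\sigma^i(h)|\pe Ah\pe\max_i|a_i\sigma^i(h)|$.
\item If $vu\in\Delta$, then $v(Au)=vA+vu+o(vu)$. If $u\prec1$, then $Au\pe|u|^{3/4}A$.
\item The map $vh\mapsto v(Ah)$ is an increasing bijection of $\Gamma_E$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) holds because $\sigma\in\O[\delta]$ and $\delta^j\in\e^{-j}\O[\sigma]$. For the first claim of (2), apply Lemma~\ref{conj} to $u$ and to $u^{-1}$, with $t=t(vu)$, or with $t=1$ if $u$ is a unit. If $u\prec1$ and $vu\notin\Delta$, then $\sigma^iu\pe u$, and (1) gives $Au\pe u\e^{-n}A$. This proves (2), and shows that the map in (3) is well defined and strictly increasing. Given $b\ne0$, write $b^{-1}A=\sum\delta^jc_j$ and take $h=1/\max|c_j|$. Then $Ah\asymp b$.
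\end{proof}

Put $J_n(y)=(y,\sigma y,\dots,\sigma^ny)$. An operator $A=\sum_{i\le n}a_i\sigma^i$ defines the linear form $A\cdot w=\sum a_iw_i$, and $A\cdot J_n(y)=A(y)$. For $h\neq0$, we call $z_j=(\delta^jh^{-1})\cdot w$, for $j\le n$, the \emph{$h$-coordinates} of $w$. Let $M_h=M_h^n$ be the lattice defined by $z_0,\dots,z_n\in\O$. It makes sense in every valued field extension of $E$. We drop $n$ when it is clear. The following properties come directly from the definition and Lemma~\ref{gauss}.
\begin{itemize}
\item $J(h\O)\subseteq M_h$, and $v(Ah)$ is the least value of $A$ on $M_h$.
\item $M_{hu}\subseteq|u|^{3/4}M_h$ for $u\prec1$.
\item If $w\in M_h$, then $w_i\pe\sigma^ih$ for all $i$. If $w_i\pe\e^n\sigma^ih$ for all $i$, then $w\in M_h$.
\item $M_h^n$ projects onto $M_h^{n-1}$, and the fibres are balls of radius $r_n(h)=\e^n\sigma^n(h)$.
\end{itemize}

The next lemma finds a scale at which a bilinear form and a linear form have the same size.

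\begin{lem}\label{equal}
Let $A$ be a nonzero linear form and $Q$ a nonzero bilinear form in $n+1$ variables, over a valued field extension of $E$ with value group $\Gamma_E$. Fix $h_0\in E^\times$. For $\alpha\in\Delta$, take $h\in E$ with $vh=vh_0+\alpha$, and put
$$\varphi(\alpha)=\min vQ(M_h,M_h)-\min vA(M_h).$$
Then $\varphi(\alpha)-\varphi(\alpha')=\alpha-\alpha'+o(\alpha-\alpha')$. If $\varphi(0)\in\Delta$, then $\varphi$ has a zero.
\end{lem}
\begin{proof}
Let $P$ be $A$ or $Q$, of degree $d=1$ or $2$. Let $h^dc_{\mathbf j}$ be its coefficients in the $h$-coordinates. Here $\mathbf j$ is an index or a pair of indices, and we call their sum the weight $|\mathbf j|$. Given $1\pe t\pe1/\e$, let $m_P$ be the largest weight at which $v(c_{\mathbf j}t^{|\mathbf j|})$ is least. Let $\kappa_P$ be the least value of a $c_{\mathbf j}$ of weight $m_P$. Then
$$\kappa_P+m_Pvt\le\min_{\mathbf j}vc_{\mathbf j}\le\kappa_P.$$

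Suppose $h$ is replaced by $hu$ with $\theta(u)\pe t$. By Lemma~\ref{conj}, each $c_{\mathbf i}$ is replaced by a unit multiple of itself plus terms $\pe c_{\mathbf j}t^{|\mathbf j|-|\mathbf i|}$ with $|\mathbf j|>|\mathbf i|$. So $m_P$ and $\kappa_P$ do not change. If instead $t$ is decreased, then $m_P$ does not increase, and if $m_P$ stays the same, so does $\kappa_P$. Put $\beta=\kappa_A-\kappa_Q-vh_0$. We obtain
\begin{equation}\label{disc}
\varphi(\alpha')=\alpha'-\beta+O(vt)\quad\text{whenever }\alpha'=\alpha+vu\text{ with }\theta(u)\pe t.
\end{equation}
Taking $t=t(\alpha-\alpha')$ proves the first claim.

Now suppose $\varphi(0)\in\Delta$, so that $\varphi(\Delta)\subseteq\Delta$, and suppose $\varphi$ has no zero. Put $t_\alpha=t(\varphi(\alpha))$. Choose $\alpha$ so that $m_A+m_Q$, computed at $(\alpha,t_\alpha)$, is least, and let $\beta$ be as above. By \eqref{disc}, $\beta-\alpha=O(\varphi(\alpha))$. So \eqref{disc} applies to $\alpha'=\beta$ and gives $\varphi(\beta)=o(\varphi(\alpha))$, whence $t_\beta\pe t_\alpha$. By minimality, $m_A$ and $m_Q$ are the same at $(\beta,t_\beta)$ as at $(\alpha,t_\alpha)$, and hence so are $\kappa_A$ and $\kappa_Q$. Now \eqref{disc} at $(\beta,t_\beta)$ gives $\varphi(\beta)=O(vt_\beta)=o(\varphi(\beta))$. So $\varphi(\beta)=0$, a contradiction.
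\end{proof}

\begin{defn}\label{hensel}
Let $\Phi$ be a function in $n+1$ variables, $\L_0$-definable with parameters, that is $C^1$ on $X=J(a)+M_h$. For $\xi\in X$, put $\Phi_\xi=\sum_i\partial_i\Phi(\xi)\sigma^i$. We call $(\Phi,a,h)$ a \emph{Hensel configuration} if every $\Phi_\xi$ is nonzero and
\begin{equation}\label{H}
(\Phi_\xi-\Phi_{\xi'})h'\prec\Phi_\xi h'
\end{equation}
whenever $0\neq h'\pe h$ and $\xi,\xi'\in X$ satisfy $\xi-\xi'\in M_{h'}$. We say that $E$ is \emph{henselian} if, for every Hensel configuration with $\Phi(Ja)\pe\Phi_{Ja}h$, there is $y\in a+h\O$ with $\Phi(Jy)=0$.
\end{defn}

This is a first-order scheme. Applied to affine $\Phi$, it shows that $\k_E$ is linearly surjective. There is a partial converse.

\begin{lem}\label{newton}
If $E$ is spherically complete and $\k_E$ is linearly surjective, then $E$ is henselian.
\end{lem}
\begin{proof}
Suppose $\Phi(Jy)\ne0$ throughout $a+h\O$. By Lemma~\ref{gauss}(3), choose $h_y$ with $\Phi_{Jy}h_y\asymp\Phi(Jy)$, and put $B_y=y+h_y\O$. Then $B_a\subseteq a+h\O$. Suppose $B_y\subseteq a+h\O$ and $z\in\O$. The mean value theorem and \eqref{H} give
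$$\Phi(J(y+h_yz))-\Phi(Jy)-\Phi_{Jy}(h_yz)\prec\Phi(Jy).$$
Together with \eqref{H}, this shows that $B_{y'}\subseteq B_y$ for every $y'\in B_y$. By linear surjectivity, we can choose $z$ so that $y'=y+h_yz$ has $\Phi(Jy')\prec\Phi(Jy)$, and then the inclusion is strict. But by spherical completeness and Zorn's lemma, there is a minimal $B_y$ inside $B_a$.
\end{proof}

\section{Immediate Extensions}
Fix a pre-shift field $E$ and a chain $\B$ of balls of $E$ with no common point in $E$. For $B=a_B+h_B\O$ in $\B$, put $X_B^n=J_n(a_B)+M^n_{h_B}$. These sets are convex and $E$-definable, and they shrink with $B$. Let $\Sigma_n$ be the partial type over $E$ of a tuple lying in all $X^n_B$. Our goal is the following.

\begin{prop}\label{immediate}
Let $E$ be a common shift subfield of henselian shift fields $K$ and $K'$, each of which has a point lying in all balls of $\B$. Then some proper immediate extension of $E$ in $K$ has a $\sigma$-embedding into $K'$ over $E$.
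\end{prop}

Call $\Sigma_n$ \emph{good} if it is complete and a realization is independent over $E$ and generates an immediate extension. By Fact~\ref{fact}(2), $\Sigma_0$ is good. Suppose $\Sigma_{n-1}$ is good and is realized by $\bar x$. The fibres of the sets $X_B^n$ over $\bar x$ form a chain of balls of $E\gen{\bar x}$. If they have no common point in that field, then $\Sigma_n$ is good, again by Fact~\ref{fact}(2). So one of two things happens.
\begin{itemize}
\item[(T)] Every $\Sigma_n$ is good.
\item[(A)] For some $n\ge1$, $\Sigma_{n-1}$ is good, and there is an $E$-definable function $f$ such that $(\bar x,f(\bar x))$ realizes $\Sigma_n$.
\end{itemize}

In case (A), put $\Phi(\xi)=\xi_n-f(\xi_0,\dots,\xi_{n-1})$ and $X_B=X_B^n$. Note that $\Phi_\xi$ depends only on $\xi_0,\dots,\xi_{n-1}$, so $\Phi_{\bar x}$ makes sense.

By compactness, a formula over $E$ that is true of $\bar x$ holds throughout some $X_B^{n-1}$, in every model of $T_0^\O$ extending $E$. Say that a function is \emph{steady} on a set if it vanishes identically there, or is $\sim e$ throughout for some $e\in E$. Since $\Sigma_{n-1}$ is good, each $E$-definable function of $\xi_0,\dots,\xi_{n-1}$ is $C^2$ and steady on $X_B$ for all small enough $B$. Also, for each $B$ there is $B'\subseteq B$ such that
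\begin{equation}\label{small}
\Phi(\xi)\pe r_n(h_B)\quad\text{for all }\xi\in X_{B'}.
\end{equation}
Indeed, for small $B'$, both $\xi$ and the point of the graph of $f$ with the same first $n$ coordinates lie in $X_B$.

\begin{lem}\label{config}
In case (A), there is $B\in\B$ such that $(\Phi,a_B,h_B)$ is a Hensel configuration in every pre-shift field extending $E$.
\end{lem}
\begin{proof}
Choose $B_0$, of radius $h_0$, such that $\Phi$ is $C^2$ and its first and second partial derivatives are steady on $X_{B_0}$. Let $d_i$ and $e_{ij}$ be elements of $E$ that witness this for $\partial_i\Phi$ and $\partial_j\partial_i\Phi$, taking $0$ when the derivative vanishes. Write $Q_\xi$ for the Hessian of $\Phi$ at $\xi$.

\emph{Small scales.} We can move the $j$-th coordinate by $\e^n\sigma^j(h_0)$ within $X_{B_0}$. So the mean value theorem gives $e_{ij}\e^n\sigma^j(h_0)\pe d_i$. Let $h'=h_0u$ with $u\prec\e^{2n}$. A vector in $M_{h'}$ has $j$-th coordinate $\pe u\sigma^j(h_0)$. By Lemma~\ref{gauss}(1), for $\xi,\zeta\in X_{B_0}$ and $w,w'\in M_{h'}$,
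\begin{equation}\label{box}
Q_\zeta(w,w')\pe u\e^{-n}\max_i|d_i\sigma^i(h')|\pe u\e^{-2n}\Phi_\xi h'\prec\Phi_\xi h'.
\end{equation}
By the mean value theorem, \eqref{H} holds on $X_{B_0}$ for all $h'\prec\e^{2n}h_0$. We are done if some ball in $\B$ has such a radius, or if $Q_{\bar x}=0$. So assume that $Q_{\bar x}\ne0$ and that $h_B\se\e^{2n}h_0$ for all $B$.

\emph{Finding a scale where the linear part dominates.} Form $\varphi$ as in Lemma~\ref{equal} from $\Phi_{\bar x}$, $Q_{\bar x}$ and $h_0$. It is strictly increasing. We claim that $\varphi(vh_B-vh_0)\ge0$ for some $B\subseteq B_0$. Suppose not. Then $\varphi(0)<0$, while $\varphi((2n+1)v\e)>0$ by \eqref{box}. So $\varphi(0)\in\Delta$, and $\varphi(vh-vh_0)=0$ for some $h\in E$. Necessarily $h\prec h_B$ for all $B$.

Differentiate $\Phi$ in the $h$-coordinates. At $\bar x$, some second derivative $\partial^2\Phi/\partial z_i\partial z_j$ is nonzero and $\asymp$ the largest first derivative. Choose $B$ such that this second derivative and $\partial\Phi/\partial z_j$ are both steady on $X_B$. We can increase $z_i$ by $1$ within $X_B$. This changes $\partial\Phi/\partial z_j$ by a nonzero amount $\se\partial\Phi/\partial z_j$, which contradicts steadiness. The claim follows.

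\emph{The remaining scales.} Let $B_1$ be as in the claim, with radius $h_1$. Choose $B\subsetneq B_1$ such that all first and second derivatives of $\Phi$ in the $h_1$-coordinates are steady on $X_B$. Then $Q_\zeta(w,w')\pe\Phi_\xi h_1$ for $\xi,\zeta\in X_B$ and $w,w'\in M_{h_1}$. Let $\e^{2n}h_0\pe h'\pe h_B$, and write $h'=h_1u$. Then $u\prec1$ and $vu\in\Delta$. For $\xi,\xi'\in X_B$ with $\xi-\xi'\in M_{h'}$, the inclusion $M_{h'}\subseteq|u|^{3/4}M_{h_1}$ and Lemma~\ref{gauss}(2) give
$$(\Phi_\xi-\Phi_{\xi'})h'\pe|u|^{3/2}\Phi_\xi h_1\prec|u|^{5/4}\Phi_\xi h_1\pe\Phi_\xi h'.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{immediate}]
Let $x\in K$ and $x'\in K'$ lie in all balls of $\B$. Then $J_n(x)$ and $J_n(x')$ realize $\Sigma_n$ for all $n$. In case (T), take $F=E\gen{\sigma^jx:j\ge0}$ and send $\sigma^jx$ to $\sigma^jx'$.

In case (A), we first arrange that $\Phi(Jx)=0$. If this fails, choose $h\in K$ with $\Phi_{Jx}h\asymp\Phi(Jx)$. The operator $\Phi_{Jx}$ is monic in $\sigma$, so $\Phi_{Jx}h_B\se r_n(h_B)$. By \eqref{small}, $h\pe h_B$ for all $B$. By Lemma~\ref{config}, $(\Phi,x,h)$ is a Hensel configuration. So there is $y\in x+h\O$ with $\Phi(Jy)=0$. It lies in all the balls, and we replace $x$ by it. Do the same in $K'$. Now $F=E\gen{J_{n-1}(x)}$ is closed under $\sigma$, and $J_{n-1}(x)\mapsto J_{n-1}(x')$ defines an $\L_0^\O$-embedding that commutes with $\sigma$.

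In both cases $F$ is immediate over $E$, and Remark~\ref{logs} takes care of $\log$.
\end{proof}

\section{Extensions of the Value Group}
Let $K$ and $K'$ be shift fields, and let $E$ be either a common shift subfield or $\P$.

\begin{defn}
An element $y$ is \emph{new} if $y>\O$ and $vy\notin\Gamma_E$. A \emph{path} is a sequence $(y_i)_{i\ge0}$ of new elements such that
$$\log y_i=e_i\pm y_{i+1}\quad\text{with } e_i\in E.$$
A \emph{copy} of a path in $K$ is a path $(y_i')$ in $K'$ with the same $e_i$ and signs, such that $y_0'$ has the same $T^\O$-type over $E$ as $y_0$.
\end{defn}

Since $vy_{i+1}\ne ve_i$, we have $y_{i+1}\pe\log y_i$. If $E=\P$, we consider only the path with $y_0=1/\e$ and all $e_i=0$, and its copy starting at the element $1/\e$ of $K'$. We shall show that the o-minimal type of a path determines how $\sigma$ acts on it.

\begin{prop}\label{path}
Let $(y_i)$ be a path in $K$ with a copy in $K'$. Then there is a log-field $F\subseteq K$ with $\k_F=\k_E$ that contains $E$ and some $y_i$ and has a $\sigma$-embedding into $K'$ over $E$.
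\end{prop}

We use the following criterion to produce embeddings.

\begin{lem}\label{indep}
Let $(w_l)$ be a family of positive elements of $K$ with $\log w_l=c_l\pm z_l$, where $c_l\in E$ and the $z_l$ are new with distinct values. Let $(w_l')$ and $(z_l')$ be such families in $K'$, with the same $c_l$ and signs. Suppose $vz_l\mapsto vz_l'$ preserves order and cuts over $\Gamma_E$. Then the $vw_l$ are $\Lambda$-independent over $\Gamma_E$, the field $E\gen{(w_l)}$ has residue field $\k_E$, and $w_l\mapsto w_l'$ defines an $\L_0^\O$-embedding over $E$.
\end{lem}
\begin{proof}
Let $e\in E^{>0}$, and let $\lambda_l\in\Lambda$ be almost all zero but not all zero. Then $\log(e\prod w_l^{\lambda_l})=c+\sum\pm\lambda_lz_l$ with $c\in E$. The nonzero summands have distinct values, so the sum lies outside $\O$ and has the sign of its dominant term. That sign is the same in $K'$. Now apply Fact~\ref{fact}(1) to one generator at a time.
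\end{proof}

\begin{proof}[Proof of Proposition~\ref{path}]
Call $y$ \emph{slow} if $\sigma y\asymp y$, that is, if $\e\theta(y)\in\O$. Then $y_i$ is slow if and only if $y_i'$ is. If $E=\P$, both are slow by Lemma~\ref{basic}(3). Otherwise, use Lemma~\ref{gauss}(3) to choose $h\in E$ such that the operator $\delta h$ is $\asymp1/\e$. Then $h\succ1$ and $\delta(h)\asymp1/\e$. So by Lemma~\ref{basic}(2), $y$ is slow exactly when $\log y\pe h$.

\textbf{Case 1: no $y_i$ is slow.} Then $\sigma^jy_i\prec\sigma^{j+1}y_i$. By Lemma~\ref{basic}(3), $\sigma^jy_{i+1}\prec\sigma^{j'}y_i$ for all $j,j'\in\Z$. The same holds in $K'$. Since $\log\sigma^jy_i=\sigma^je_i\pm\sigma^jy_{i+1}$, Lemma~\ref{indep} applies to the family $(\sigma^jy_i)_{i\ge0,\,j\in\Z}$. By Remark~\ref{logs}, the field it generates over $E$ is as required.

\textbf{Case 2: some $y_i$ is slow.} Discarding initial terms, we may assume that $y_0$ is slow. Then so is every $y\succ1$ with $\log|y|\pe\log y_0$. Call $i$ \emph{plain} if $e_i\prec y_{i+1}$. Discarding more terms, we may assume that either all $i$ are plain or infinitely many are not. If $E=\P$, nothing is discarded. We have $\delta y_i\asymp y_i\theta(y_i)$ and $\theta(y_i)=\delta e_i\pm\delta y_{i+1}$. So Lemma~\ref{basic}(2) gives
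\begin{equation}\label{dy}
\delta y_i\asymp y_i\,\delta y_{i+1}\ \text{ if $i$ is plain},\qquad \delta y_i\asymp y_i\,\delta e_i\ \text{ otherwise}.
\end{equation}
Put $\tilde e_i=e_i$ if $i$ is plain, and $\tilde e_i=e_i+\log|\delta e_i|$ otherwise. Since $1\prec\delta y_{i+1}\prec y_{i+1}^2$, we have $\log\delta y_{i+1}\prec y_{i+1}$. Therefore
\begin{equation}\label{logdy}
\log\delta y_i-\tilde e_i\sim\pm y_{i+1}.
\end{equation}
The same relations hold in $K'$.

\emph{Step 1: closing under $\sigma$.} Fix $p\ge0$. Put $u_0=y_p$, $c_0=e_p$, and $c_j=\tilde e_{p+j}$ for $j\ge1$. Define positive elements $z_{j+1}$ and $u_{j+1}$ by
$$\log u_j=c_j\pm z_{j+1},\qquad u_{j+1}=\delta z_{j+1}.$$
By induction, \eqref{logdy} and Lemma~\ref{basic}(2) give $z_{j+1}\sim y_{p+j+1}$ and $u_{j+1}\asymp\delta y_{p+j+1}$. Define $u_j'$ in $K'$ in the same way. Lemma~\ref{indep} applies to the family $y_0,\dots,y_{p-1},u_0,u_1,\dots$. So its values are independent over $\Gamma_E$, and we get an $\L_0^\O$-embedding $\iota_p$ of
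$$F_p=E\gen{y_0,\dots,y_{p-1},u_0,u_1,\dots}$$
into $K'$. This field contains $\e$ and has residue field $\k_E$. All its generators are slow, and
$$\sigma u_j=u_j\exp\big(\e(\delta c_j\pm u_{j+1})\big),\qquad\sigma y_i=y_i\exp\big(\e(\delta e_i\pm\delta y_{i+1})\big).$$
The arguments of $\exp$ lie in $\O$. Use Remark~\ref{logs}, and downward induction on $i<p$ for the second formula. It follows that $F_p$ is closed under $\sigma$ and that $\iota_p$ commutes with $\sigma$.

Conversely, $u_{j+1}$ is obtained from $u_j$ by means of $\theta(u_j)=\e^{-1}\log(\sigma u_j/u_j)$, which uses only the logarithm of a unit. Hence $F_p\subseteq F_{p+1}$, and $\iota_{p+1}$ extends $\iota_p$. Let $F$ and $\iota$ be the unions. Then $\Gamma_F$ is spanned over $\Gamma_E$ by the $vy_i$ and the $v(\delta y_i)$.

If infinitely many $i$ are not plain, then by \eqref{dy} the $vy_i$ alone span, and Remark~\ref{logs} finishes the proof. So assume that all $i$ are plain. Then $\Gamma_F$ is spanned by the $vy_i$ and $v(\delta y_0)$, and the only logarithm still needed is $z=\log\delta y_0$. Put $s_l=\sum_{i<l}\log y_i\in F_l$. By \eqref{dy} and \eqref{logdy},
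$$z-s_l\in\log\delta y_l+\O,\qquad z-s_l\asymp y_{l+1}.$$

\emph{Step 2: the balls $s_l+y_{l+1}\O$ have no common point in $F$.} Suppose they have one in $F_p$, and let $u_j$ be as in Step 1. Since $\delta y_p\asymp u_0u_1$, subtracting $s_p$ from this point gives $g\in F_p$ with
\begin{equation}\label{approx}
g-\log u_0-\log u_1\prec y_l\quad\text{for all }l.
\end{equation}
Put $G_m=E\gen{y_0,\dots,y_{p-1},u_0,\dots,u_m}$. The formulas in Step 1 show that $\sigma G_m\subseteq G_{m+1}$. Among all $g\in F_p$ satisfying \eqref{approx}, choose one lying in $G_m$ with $m$ least.

If $m\le1$, then $g-e_p\in G_1$ and $g-e_p\asymp y_{p+1}\asymp u_1/u_2$. This is impossible, because $vu_2\notin\Gamma_{G_1}$. So $m\ge2$. By Fact~\ref{fact}(1), $g=a+b$ with $a\in G_{m-1}$ and
$$b=c\,u_m^\lambda(1+\eta),\qquad c\in G_{m-1},\quad\lambda\in\Lambda\setminus\{0\},\quad\eta\in\m\cap G_m.$$
By minimality, $b\succ1$. We have $\e(\delta c_m\pm u_{m+1})\in\O$ and $v(\e u_{m+1})\notin\Gamma_{G_m}$. Hence $\e\delta c_m\in\O$ and $\e u_{m+1}\prec1$. Since $\delta\eta\in\m$, we can write
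$$\sigma b=b^*\exp(\pm\lambda\e u_{m+1})(1+\e\mu),\qquad b^*=\sigma(c)u_m^\lambda\exp(\lambda\e\delta c_m)(1+\eta)\in G_m,$$
with $\mu\in\m$. So $w=\sigma g-\sigma a-b^*$ satisfies $w\asymp b^*\e u_{m+1}$. Its value is not in $\Gamma_{G_m}$, and $b^*\asymp\sigma b\succ1$. As $\sigma a+b^*\in G_m$, we conclude that
$$\sigma g-g^*\se w\succ\e u_{m+1}\quad\text{for all }g^*\in G_m.$$
On the other hand, apply $\delta$ to \eqref{approx} with $l=p+m+1$. This gives $\delta g-\theta(u_0)-\theta(u_1)\prec u_{m+1}$. So the element $g^*=g+\e\theta(u_0)+\e\theta(u_1)$ of $G_m$ satisfies $\sigma g-g^*\prec\e u_{m+1}$, a contradiction.

\emph{Step 3: adjoining $z$.} The element $z$ lies in all the balls of Step 2, and $z'=\log\delta y_0'$ lies in their images. By Fact~\ref{fact}(2), $F\gen z$ is immediate over $F$, and $\iota$ extends by $z\mapsto z'$. Since $\delta y_0$ is slow, $\sigma z-z$ is the logarithm of a unit of $F$. So $F\gen z$ is closed under $\sigma$, and the extension commutes with $\sigma$. By Remark~\ref{logs}, $F\gen z$ is a log-field and the extension is a $\sigma$-embedding.
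\end{proof}

Taking $E=\P$ and using Remark~\ref{step}, we obtain:

\begin{cor}\label{prime}
The shift subfield generated by $\e$ is the same, up to isomorphism, in all shift fields. Its residue field is $\P$.
\end{cor}

\section{Model Complete Theories of Exponential Fields with Automorphism}
The results of Section 2 will follow from the next theorem and the construction in the appendix.

\begin{thm}\label{embed}
Let $K$ and $K'$ be henselian shift fields with a common shift subfield $E$, and let $K'$ be $|K|^+$-saturated. Let $j:\k_K\to\k_{K'}$ be an embedding of $T$-differential fields over $\k_E$. Then there is an embedding $K\to K'$ over $E$ that induces $j$.
\end{thm}

One kind of extension remains to be treated.

\begin{lem}\label{residue}
In this situation, suppose $\alpha\in\k_K\setminus\k_E$. Then some shift subfield of $K$ that contains $E$ and an element with residue $\alpha$ embeds into $K'$ over $E$, compatibly with $j$.
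\end{lem}
\begin{proof}
Suppose first that the $\partial^i\alpha$ are $\L$-independent over $\k_E$. Take any $a\in K$ and $a'\in K'$ with residues $\alpha$ and $j\alpha$. By Fact~\ref{fact}(3), $\delta^ia\mapsto\delta^ia'$ defines an $\L^\O$-embedding of $E\gen{\delta^ia:i\ge0}_\L$ that is compatible with $j$. It commutes with $\sigma=1+\e\delta$, so Remark~\ref{step} applies.

Otherwise, let $n\ge1$ be least such that $\partial^n\alpha=f(\alpha,\dots,\partial^{n-1}\alpha)$ for some $\L$-term $f$ over $\k_E$. Regard $f$ as a term over a lift $\tilde\k\subseteq E$. It is enough to choose $a$ with $\delta^na=f(\bar a)$, where $\bar a=(a,\dots,\delta^{n-1}a)$, and $a'$ likewise. The previous argument then applies to $E\gen{\bar a}_\L$.

Start with any $a$ with residue $\alpha$. Every point of $\bar a+\m^n$ generates over $\tilde\k$ an $\L$-structure inside $\O$. So on $\bar a+\m^n$, the function $f$ is $C^2$ and its first and second derivatives lie in $\O$. Moreover, each subterm $s$ of $f$ is either identically zero there or a unit of constant residue. The identities
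$$\exp s=\exp s(\bar a)\cdot\exp(s-s(\bar a)),\qquad\log s=\log s(\bar a)+\log(s/s(\bar a))$$
then show that $f$ agrees on $\bar a+\m^n$ with a function that is $\L_0$-definable over $K$.

Put $\Phi(\xi)=\delta^n\cdot\xi-f(\delta^0\cdot\xi,\dots,\delta^{n-1}\cdot\xi)$. Then $\Phi(Ja)\prec1$, and we may assume it is nonzero. Each $\Phi_\xi$ lies in $\O[\delta]$ and is monic of order $n$ in $\delta$. So there is $h\prec1$ with $\Phi_{Ja}h\asymp\Phi(Ja)$. The coefficient of $\sigma^0$ in $\Phi_\xi$ is $\asymp\e^{-n}$, so $\Phi_\xi h'\se h'$ for all $h'$, by Lemma~\ref{gauss}(1). Let $h'\pe h$ and let $\xi,\xi'\in J(a)+M_h$ with $\xi-\xi'\in M_{h'}$. Then $\Phi_\xi-\Phi_{\xi'}\pe|h'|^{3/4}$, and so
$$(\Phi_\xi-\Phi_{\xi'})h'\pe|h'|^{3/2}\prec\Phi_\xi h'.$$
Thus $(\Phi,a,h)$ is a Hensel configuration, and $a$ can be corrected within $a+\m$. The same argument works in $K'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{embed}]
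By Zorn's lemma, we may assume that no larger shift subfield of $K$ embeds over $E$ compatibly with $j$. By Lemma~\ref{residue}, $\k_E=\k_K$.

Let $x\in K\setminus E$, and suppose $v(x-e)\in\Gamma_E$ for all $e\in E$. Since $\k_E=\k_K$, the balls of $E$ containing $x$ have no common point in $E$. They have one in $K'$ by saturation. Proposition~\ref{immediate} and Remark~\ref{step} then contradict maximality. So for every $x\in K\setminus E$ there is $e\in E$ with $v(x-e)\notin\Gamma_E$.

If $K\ne E$, it follows that $K$ has a new element. If $y$ is new, then $\log y\notin E+\O$, so $\log y=e\pm y^+$ with $e\in E$ and $y^+$ new. Thus $K$ contains a path. It has a copy in $K'$, by saturation and the model completeness of $T^\O$. Proposition~\ref{path} and Remark~\ref{step} again contradict maximality. Hence $K=E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ake}]
For each formula in the language of $T$-differential fields, add a predicate for the tuples from $\O$ whose residues satisfy it. Let $E$ be a common substructure of henselian $K$ and $K'$ in the enlarged language, with $K'$ sufficiently saturated. The identity on $\k_E$ extends to an elementary embedding $j:\k_K\to\k_{K'}$, and Theorem~\ref{embed} embeds $K$ into $K'$ over $E$ in the enlarged language. So henselian shift fields eliminate quantifiers in this language. This gives the second assertion and, with Corollary~\ref{prime}, the first.

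We saw that residue fields of henselian shift fields are linearly surjective. For the converse, apply Theorem~\ref{exist} to the shift field of Corollary~\ref{prime}, which exists by Example~\ref{hardy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $T_G^\partial$ eliminates quantifiers, the preceding proof shows that $\SF^*$ eliminates quantifiers without extra predicates. Every shift field extends to a model of $\SF^*$ by Theorem~\ref{exist}. So $\SF^*$ is the model completion of $\SF$, and it is complete by Corollary~\ref{prime}. For $\R_{\exp}$ its axioms can be enumerated from $T$, which gives the claim about decidability.

For distality we argue as in \cite{FK}. Because $\sigma$ commutes with all $\L$-terms, quantifier elimination shows that each formula in $\bar x$ is equivalent to an $\L^\O$-formula in the $\sigma^i\bar x$ and the $\sigma^i\e$. Hence a sequence is indiscernible over a set $A$ if and only if its sequence of $\sigma$-orbits is $T^\O$-indiscernible over the orbits of $A\cup\{\e\}$. The theory $T^\O$ is weakly o-minimal, hence NIP and distal \cite{Si}. Both properties are expressed in terms of indiscernible sequences, so they pass to $\SF^*$.
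\end{proof}

NIP and decidability pass to reducts. Combining this with \cite{MW}, we obtain a statement that mentions neither $\O$ nor $\e$.

\begin{cor}
There is a model $K$ of $T$ with an automorphism $\sigma\neq\mathrm{id}$ such that the theory of $(K,\sigma)$ is NIP. In the case of $\R_{\exp}$, if Schanuel's conjecture holds, this theory is also decidable.
\end{cor}

\begin{rmk}\label{need}
Let $K\models\SF^*$. If $a\in\O$ has constant residue, then henselianity gives $\eta\in\m$ with $\delta\eta=\delta a$, so $a-\eta$ is fixed by $\sigma$. With (S2), this shows that $\O$ is the convex hull of the fixed field. In particular, $\O$ is definable from $\sigma$.

Nevertheless, model completeness fails without a predicate for $\O$. Suppose $K$ is $\aleph_1$-saturated, and let $\O_1\supsetneq\O$ consist of the elements bounded by every iterated logarithm of $1/\e$. This ring is $T$-convex. Since $\delta x\prec\exp x$ for $x>\O$, the structure $(K,\O_1,\sigma,\e)$ is a shift field, and so it extends to a model $K_1$ of $\SF^*$. An element of $\O_1\setminus\O$ is bounded by a fixed element in $K_1$, but not in $K$.
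\end{rmk}

Thus the exponential version of \cite[Problem 5.4]{LP} is not settled here in the pure language.

\begin{prob}
Does $T_\sigma$ have a model complete extension in $\L\cup\{\sigma\}$ in which $\sigma$ is not the identity?
\end{prob}

\section{Appendix}
Here we construct henselian shift fields.

\begin{thm}\label{exist}
Let $E$ be a shift field, and let $\k\supseteq\k_E$ be a linearly surjective $T$-differential field extension. Then $E$ extends to a henselian shift field with residue field $\k$.
\end{thm}

We work in a sufficiently saturated and homogeneous model of $T^\O$. For a function $g$ definable over a pre-shift field, $g^\sigma$ denotes the function obtained by applying $\sigma$ to the parameters. The first lemma reduces each step of the construction to (S1).

\begin{lem}\label{onlyS1}
Let $E$ be a pre-shift field, and $F\supseteq E$ a log-field with $\log F^{>0}\subseteq E+\O$. Suppose $\sigma$ extends to an embedding $F\to F$ that satisfies \textup{(S1)}. Then $F$ is contained in a pre-shift field $F^+=\bigcup_m\sigma^{-m}F$ with the same differential residue field. If $F$ is immediate over $E$, so is $F^+$.
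\end{lem}
\begin{proof}
Let $x\in F$ with $x>\O$, and write $\log x=a+b$ with $a\in E$ and $b\in\O$. Then $\delta\log x=\delta a+\delta b>\O$, so $\delta x>\O$. Also $\sigma^m\log x\asymp\sigma^ma\prec\exp a\asymp x$, which gives (S3). By Lemma~\ref{closure} and quantifier elimination, $\sigma$ extends to an automorphism of the ambient model, and we use this to form $F^+$. The axioms pass to $F^+$, because $\delta(\sigma^{-m}x)=(\sigma^{-m}\e/\e)\,\sigma^{-m}(\delta x)$ and $\sigma^{-m}\e\sim\e$. The remaining claims are clear.
\end{proof}

\begin{lem}\label{exres}
In the situation of Theorem~\ref{exist}, $E$ extends to a pre-shift field with differential residue field $\k$.
\end{lem}
\begin{proof}
Take a lift $\tilde\k_E\subseteq E$, and elements $x_\beta\in\O$ whose residues $\beta$ form an $\L$-basis of $\k$ over $\k_E$. Then $\tilde\k=\tilde\k_E\gen{(x_\beta)}_\L$ is a lift of $\k$. By Fact~\ref{fact}(3), $F=E\gen{\tilde\k}$ has value group $\Gamma_E$ and residue field $\k$. Each nonzero element of $F$ has the form $ec(1+\eta)$ with $e\in E$, $c\in\tilde\k$ and $\eta\in\m$. So $F$ is a log-field.

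Let $d_\beta\in\tilde\k$ have residue $\partial\beta$. By Fact~\ref{fact}(3), $\sigma$ extends to an $\L^\O$-embedding of $E\gen{(x_\beta)}_\L$ into the ambient model, with $\sigma x_\beta=x_\beta+\e d_\beta$. Induction on terms gives $\sigma\tilde\k\subseteq\O_F$, so $\sigma F\subseteq F$. Each $c\in\tilde\k$ is the value of a $0$-definable function of $T$ at an independent tuple from $\tilde\k_E\cup\{x_\beta\}_\beta$. The mean value theorem therefore shows that $\delta c$ lies in $\O$ and has residue $\partial(\res c)$.

It remains to prove (S1). Write an element of $\O_F$ as $g(\bar c)$, where $g$ is $E$-definable and $\bar c\in\tilde\k^n$ has $\L_0$-independent residues over $\k_E$. By Fact~\ref{fact}(3), the type of $\bar c$ over $E$ is shared by all points of $\bar c+\m^n$. In the ambient model, it is also shared by all points of a segment of length $\asymp1$ from $\bar c$ in each coordinate direction. By the mean value theorem, $\bar c$ satisfies the formula
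$$\psi(\bar s):\quad\bar s\in\O^n,\ g(\bar s)\in\O,\text{ and $g$ is $C^1$ with gradient in $\O^n$ on }\bar s+\m^n.$$
Let $\bar s\in E^n$ satisfy $\psi$, and let $\bar d\in\O_E^n$. Then $\bar s+\e\bar d-\sigma\bar s\in\e\O^n$, so $g^\sigma(\bar s+\e\bar d)-g^\sigma(\sigma\bar s)\in\e\O$. By (S1) in $E$, it follows that $g^\sigma(\bar s+\e\bar d)-g(\bar s)\in\e\O$. By model completeness, the same holds for all $\bar s$ in $F$ satisfying $\psi$ and all $\bar d\in\O_F^n$. Take $\bar s=\bar c$ and $\bar d=\delta\bar c$, and apply Lemma~\ref{onlyS1}.
\end{proof}

\begin{lem}\label{eximm}
Every pre-shift field $E$ has a spherically complete immediate extension that is a pre-shift field.
\end{lem}
\begin{proof}
Immediate extensions are bounded in cardinality. So it suffices to find one that has a point in all balls of a given chain $\B$ as in Section 4. Since $\sigma\delta^j\in\O[\delta]$, deleting the first coordinate maps $X_B^n$ into $\sigma(X_B^{n-1})$, the set defined by applying $\sigma$ to the parameters.

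In case (T), let $(x_0,x_1,\dots)$ realize all $\Sigma_n$. In case (A), let $\bar x=(x_0,\dots,x_{n-1})$ realize $\Sigma_{n-1}$, and put $x_n=f(\bar x)$. By the preceding observation and Remark~\ref{logs}, $x_i\mapsto x_{i+1}$ extends $\sigma$ to an embedding of the immediate extension $F=E\gen{(x_i)}$ into itself. By Lemma~\ref{onlyS1}, we need only check (S1).

Let $g$ be $E$-definable with $g(x_0,\dots,x_{n-1})\in\O$, where $n$ is arbitrary in case (T). In case (T), the formula $g^\sigma(\xi_1,\dots,\xi_n)-g(\xi_0,\dots,\xi_{n-1})\in\e\O$ holds at $J_n(a_B)$ for all small $B$. So it belongs to the complete type $\Sigma_n$.

In case (A), choose $B$ such that on $X_B^{n-1}$ the function $g$ is $C^1$ with values in $\O$ and $\partial_{n-1}g$ is steady. The mean value theorem gives $\partial_{n-1}g\pe1/r_{n-1}(h_B)$ there. Let $B'\subseteq B$ be small, and put $\bar s=J_{n-1}(a_{B'})$. By \eqref{small}, the tuples $\sigma\bar s$ and $(s_1,\dots,s_{n-1},f(\bar s))$ differ only in the last coordinate, and by an amount $\pe r_n(h_B)\asymp\e\,\sigma(r_{n-1}(h_B))$. So the values of $g^\sigma$ at these tuples differ by an element of $\e\O$. By (S1) in $E$,
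$$g^\sigma(s_1,\dots,s_{n-1},f(\bar s))-g(\bar s)\in\e\O.$$
This holds for all small $B'$, so it also holds at $\bar x$.
\end{proof}

\begin{lem}\label{exexp}
If $E$ is a pre-shift field, then $F=E\gen{\exp a:a\in E}$ is a pre-shift field extension with the same residue field.
\end{lem}
\begin{proof}
By the proof of Lemma~\ref{closure}, $F$ is a log-field with residue field $\k_E$, we have $\log F^{>0}\subseteq E+\O$, and $\sigma$ extends to an automorphism of $F$. By Lemma~\ref{onlyS1}, it suffices to show that $\delta\eta\in\O$ for each $\eta\in\m_F$.

We have $\eta\in E\gen{w_1,\dots,w_q}$, where $w_l=\exp a_l$ with $a_l\in E$ and the $vw_l$ are independent over $\Gamma_E$. Let $\Delta$ be computed in $\Gamma_F$. After a linear change of generators, we may assume that $vw_1,\dots,vw_p\in\Delta$, and that the other $vw_l$ are independent over $\Gamma_E+\Delta$. The ring of elements bounded by a power of $1/\e$ is $T_0$-convex. Fact~\ref{fact}(1) for this ring shows that $\eta$ differs from an element of $E\gen{w_1,\dots,w_p}$ by some $\zeta$ with $\zeta\prec\e^N$ for all $N$. Then $\delta\zeta\in\m$, so we may assume $q=p$.

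For $l\le p$ we have $a_l\pe\log\e$, so $\e\delta a_l\prec1$ and $\sigma w_l/w_l\in E$. Thus each $E\gen{w_1,\dots,w_l}$ is $\sigma$-invariant. By induction, assume that (S1) holds in $G=E\gen{w_1,\dots,w_{p-1}}$ and that $\eta\notin G$. By Fact~\ref{fact}(1), after subtracting an element of $\m_G$ and changing sign, we have $\eta\sim w$, where $vw\notin\Gamma_G$ and $w$ is a product of powers of the $w_l$ and an element of $E^{>0}$. Then $G\gen w=G\gen{w_p}$, and $\sigma w=cw$ with $c\in E$. Also $w=\exp(-a)$ with $a\in E$ and $a>\O$. By Lemma~\ref{basic}(3), $|\delta w|\le w\,\delta a\prec1$. So $(c-1)w\in\e\O$.

Write $\eta=g(w)$ with $g$ definable over $G$. All points of $[w,2w]$ have the same type over $G$, so the mean value theorem gives $g'(w)\pe1$. By weak o-minimality, $w$ lies in a convex $G$-definable set $I\subseteq\O$ on which $g$ is $C^1$ and both $g$ and $g'$ take values in $\O$. Thus $w$ satisfies the conditions
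$$s\in I,\qquad cs\in\sigma(I),\qquad(c-1)s\in\e\O.$$
If $s\in G$ satisfies them, then $cs-\sigma s\in\e\O$, and both $cs$ and $\sigma s$ lie in $\sigma(I)$. So $g^\sigma(cs)-g^\sigma(\sigma s)\in\e\O$, and hence $g^\sigma(cs)-g(s)\in\e\O$ by (S1) in $G$. By model completeness, this also holds for $s=w$. That is, $\delta\eta\in\O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
Apply Lemma~\ref{exres}, and then Lemmas~\ref{eximm} and~\ref{exexp} alternately. This gives a chain $K_0\subseteq K_1\subseteq\cdots$ of spherically complete pre-shift fields extending $E$, with residue field $\k$ and with $\exp K_i\subseteq K_{i+1}$. The union $K$ is a shift field. A Hensel configuration in $K$ has its parameters in some $K_i$, and it remains a Hensel configuration there. Each $K_i$ is henselian by Lemma~\ref{newton}, and therefore so is $K$.
\end{proof}

\end{document}
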